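\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{untheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\colon}
\newcommand{\imp}{\Longrightarrow}

\title{Dihedral wrapping up by a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a connected manifold of dimension $>4$. Hughes and Khan
stated that $W$ is finitely dominated and has a free, discontinuous,
cocompact action of the infinite dihedral group exactly when it is the
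infinite cyclic cover induced by an equivariant manifold approximate
fibration from a free $C_2$-manifold to the circle. They later withdrew
the proof of one implication. We give a short proof of their whole
theorem, whose only high-dimensional ingredient is non-equivariant
engulfing. The covering translation is obtained as a commutator, it
turns out to be conjugate to its own square, and iterating the
conjugacy produces the approximate fibration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model for this paper is the following result of T.A.~Chapman
\cite{Chapman}; see \cite[\S1]{HK} for this formulation and
\cite{HR} for a full account.

\begin{untheorem}[Chapman]
For a connected topological manifold $W$ with $\dim W>4$, each of the
following conditions implies the others.
\begin{enumerate}
\item $W$ is finitely dominated and is an infinite cyclic cover of a
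closed manifold.
\item $W$ admits a proper bounded fibration to $\br$.
\item $W$ admits a manifold approximate fibration to $\br$.
\item $W$ is the infinite cyclic cover induced by a manifold
approximate fibration to $S^1$.
\end{enumerate}
\end{untheorem}

The improvement of a bounded fibration to an approximate fibration is
known as \emph{sucking}, and the passage from the line to the circle as
\emph{wrapping up}. B.~Hughes and Q.~Khan \cite{HK} studied both in the
presence of a reflection. The central question is this:
\begin{quote}
\emph{Suppose a free involution of $W$ covers the reflection of $\br$.
Can $W$ be wrapped up by a covering translation that the involution
conjugates to its inverse?}
\end{quote}

The groups involved are
\[
D_\infty := \langle R,T \mid R^2=1,\ RTR=T^{-1}\rangle,\qquad
C_2:=\langle R\rangle,\qquad
D_N := D_\infty/\langle T^N\rangle \quad (N\geq 1).
\]
We let $D_\infty$ act on $\br$ by $R(t)=-t$ and $T(t)=t+1$. Then $D_N$
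acts on the circle $S^1=\br/N\bz$, and $D_1=C_2$ acts by complex
conjugation. We prove the following statement, which is
\cite[Theorem~1.1]{HK}.

\begin{theorem}[Main Theorem]\label{thm:main}
For a connected topological manifold $W$ with $\dim W>4$, each of the
following conditions implies the others.
\begin{enumerate}
\item $W$ is finitely dominated and admits a free, discontinuous,
cocompact $D_\infty$-action.
\item For some free $C_2$-action on $W$, there is a proper
$C_2$-bounded fibration $W\to\br$.
\item For some free $C_2$-action on $W$, there is a $C_2$-manifold
approximate fibration $W\to\br$.
\item For some free $D_\infty$-action on $W$, there is a
$D_\infty$-manifold approximate fibration $W\to\br$.
\item For each $N\geq1$, some manifold $M$ with a free $D_N$-action
admits a $D_N$-manifold approximate fibration $M\to S^1$ whose induced
infinite cyclic cover is homeomorphic to $W$.
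\end{enumerate}
\end{theorem}

In an erratum \cite{HKerr}, Hughes and Khan retracted their wrapping-up
theorem \cite[Theorem~8.1]{HK}, because they could not verify the
dihedral relation for their covering translation. This left
$(3)\imp(4)$ unproved, and we know of no later proof. The argument here
establishes that implication and reproves all of the others. It uses
neither Chapman's theorem nor any result of \cite{HK}.

The Main Theorem is assembled from the results below as follows.

\begin{proof}
Assume (1). Theorem~\ref{thm:slide} gives a proper $D_\infty$-map
$W\to\br$ that has a slide. By Lemmas~\ref{lem:slide} and
\ref{lem:formal}(1), it is a $C_2$-bounded fibration. So $(1)\imp(2)$.

Assume (2). Then $W$ is finitely dominated by Lemma~\ref{lem:formal}(2),
and Theorem~\ref{thm:wrap} supplies the action required in (1).
Theorem~\ref{thm:limit} applies to this action. It gives a proper
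$D_\infty$-map $q\co W\to\br$ that has an $\epsilon$-slide for every
$\epsilon>0$, so (4) holds by Lemma~\ref{lem:slide}. For $N\geq1$, the
quotient $M:=W/\langle T^N\rangle$ is a closed manifold on which $D_N$
acts freely. By the same lemma, $q$ induces a $D_N$-manifold approximate
fibration $M\to\br/N\bz$. The map $x\mapsto([x],q(x))$ identifies $W$
with the induced infinite cyclic cover. So (5) holds.

Lastly, $(4)\imp(3)$ is Lemma~\ref{lem:formal}(1), the implication
$(3)\imp(2)$ holds by definition, and $(5)\imp(2)$ is
Lemma~\ref{lem:formal}(3) applied to the case $N=1$.
\end{proof}

Two steps deserve separate statements. The first is wrapping up, which
we carry out \emph{before} sucking, directly from a bounded fibration.
Engulfing gives a homeomorphism $u$ of $W$ that is the identity near one
end and pushes points toward the other end. We set
\[
T := Ru^{-1}Ru .
\]
This is the product of the two free involutions $R$ and $u^{-1}Ru$, so
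the dihedral relation is automatic. Moreover, $u$ stretches one
fundamental domain of $T$ onto two, which gives part (2) below.

\begin{theorem}[Dihedral Wrapping Up]\label{thm:wrap}
Let $R$ be a free involution of a manifold $W$ with $\dim W>4$, and let
$p\co W\to\br$ be a proper $C_2$-bounded fibration. There are
homeomorphisms $T$ and $\Phi$ of $W$ such that:
\begin{enumerate}
\item $R$ and $T$ define a free, discontinuous, cocompact
$D_\infty$-action on $W$,
\item $\Phi R=R\Phi$ and $\Phi T=T^2\Phi$, and
\item every $D_\infty$-map $W\to\br$ is properly $C_2$-homotopic to $p$.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sec:wrap}. The second step is sucking.
Once $\Phi$ is available, this needs no further geometric topology:
precomposing with $\Phi$ does not change the error in a lifting problem,
and dividing by $2$ halves it.

\begin{theorem}[Sucking by Doubling]\label{thm:suck}
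Let $D_\infty$ act discontinuously and cocompactly on a finitely
dominated manifold $W$, and let $\Phi$ be a homeomorphism of $W$ with
$\Phi R=R\Phi$ and $\Phi T=T^2\Phi$. For any $D_\infty$-map
$f\co W\to\br$, the maps $2^{-n}f\Phi^n$ converge uniformly to a
$D_\infty$-manifold approximate fibration.
\end{theorem}

This is proved in Section~\ref{sec:suck}. Together,
Theorems~\ref{thm:wrap} and \ref{thm:suck} restore both parts of the
retracted \cite[Theorem~8.1]{HK}. They also make Sections 3--6 of
\cite{HK} unnecessary for the Main Theorem, along with Chapman's handle
lemmas, approximate isotopy covering, isotopy extension, and the theory
of equivariant ANRs. We do not reprove the other results of those
sections, such as orthogonal sucking over $\br^n$.

Several of the ideas have earlier sources. Infinite repetition of
engulfing goes back to Stallings \cite{Stallings} and underlies the open
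regular neighborhoods of Siebenmann--Guillou--H\"ahl \cite{SGH}. Making
a covering translation out of pushes toward the two ends is the
principle behind Siebenmann's twist-gluing \cite{Siebenmann} and
Chapman's wrapping up. Our slides are a form of the path lifting
functions of Coram--Duvall \cite{CD} and of the sliding dominations of
Hughes--Ranicki \cite[Props.~17.13, 17.14]{HR}. Making them equivariant
by reflection is the folding trick of \cite[\S7]{HK}. The limit in
Theorem~\ref{thm:suck} is the one that defines Franks's semiconjugacy
\cite{Franks} and Tate's canonical height. Finally, $\Phi$ identifies
$W/\langle T\rangle$ with its own double cover. Fibering theorems for
self-covering manifolds with free abelian fundamental group have been
proved, by other methods, by Qin--Su--Wang \cite{QSW} and Qin--Su
\cite{QS}. What we believe to be new is the commutator, the resulting
equivariant self-covering, and its use in place of the sucking theorem.

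\section{Preliminary notions}

Here we fix terminology, record some formal facts about lifting, and
state the engulfing lemma.

Manifolds are topological, metrizable, and boundaryless. Maps are
continuous, and $I:=[0,1]$ carries the trivial action. An action of a
discrete group on a manifold is \emph{discontinuous} if each compact set
meets only finitely many of its translates. A free action is
discontinuous exactly when the orbit map is a covering map onto a
Hausdorff manifold, which is how the term is used in \cite[\S7]{HK}. An
action is \emph{cocompact} if the translates of some compact set cover
the manifold. A space $W$ is \emph{finitely dominated} if $\id_W$ is
homotopic to a map that factors through a finite CW complex.

Given $p\co W\to\br$, we write $W_{\leq a}:=p^{-1}(-\infty,a]$, and
similarly $W_{<a}$ and $W_{\geq a}$.

\subsection{Equivariant lifting problems}

\begin{definition}
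Let $G$ be a discrete group, and let $p\co X\to Y$ be a $G$-map to a
metric space.
\begin{enumerate}
\item A \textbf{lifting problem} $(g,F)$ consists of a $G$-space $Z$ and
$G$-maps $g\co Z\to X$ and $F\co Z\times I\to Y$ with $pg=F(-,0)$. An
\textbf{$\epsilon$-solution} is a $G$-map $\tilde F\co Z\times I\to X$
with $\tilde F(-,0)=g$ and $d(p\tilde F,F)<\epsilon$ at every point.
\item We call $p$ a \textbf{$G$-$\epsilon$-fibration} if all lifting
problems have $\epsilon$-solutions, and a \textbf{$G$-bounded fibration}
if this holds for some $\epsilon>0$.
\item We call $p$ a \textbf{$G$-manifold approximate fibration
($G$-MAF)} if it is a proper map of manifolds and a
$G$-$\epsilon$-fibration for all $\epsilon>0$.
\end{enumerate}
When $G$ is trivial, it is omitted from the notation.
\end{definition}

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item A $G$-$\epsilon$-fibration is an $H$-$\epsilon$-fibration for each
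subgroup $H$ of $G$.
\item A connected manifold $W$ with a proper bounded fibration
$p\co W\to\br$ is finitely dominated.
\item If $f\co M\to\br/\bz$ is a $C_2$-MAF and $C_2$ acts freely on $M$,
then the induced infinite cyclic cover $\overline M$ has a free
$C_2$-action and a proper $C_2$-bounded fibration to $\br$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend an $H$-lifting problem on $Z$ to a $G$-lifting problem
on $G\times_HZ$, solve it, and restrict the solution to $Z$.

For (2), solve the problem $g=\id_W$, $F(x,t)=(1-t)p(x)$. This deforms
$\id_W$ to a map with image in a compact set
$p^{-1}[-\epsilon,\epsilon]$. Now $W$ is homotopy equivalent to a CW
complex \cite[Cor.~1]{Milnor}, and the equivalence takes this compact
set into a finite subcomplex. So $\id_W$ factors through that subcomplex
up to homotopy.

For (3), we have
$\overline M=\{(x,t)\in M\times\br \mid f(x)=t+\bz\}$, with the free
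involution $(x,t)\mapsto(Rx,-t)$. The projection to $\br$ is equivariant
and proper. Given a lifting problem $(g,F)$ for this projection, push it
down to a problem for $f$, and choose a $\frac14$-solution $F'$ there.
Let $\tau(z,t)$ be the unique representative of $fF'(z,t)$ within
$\frac14$ of $F(z,t)$. Then $\tau$ is continuous and equivariant, and
$(F',\tau)$ is a $\frac14$-solution of $(g,F)$.
\end{proof}

\subsection{Slides}

Over the line or the circle, one map can solve all lifting problems at
once.

\begin{definition}
Let $f\co W\to\br$ be a $D_\infty$-map. An \textbf{$\epsilon$-slide} for
$f$ is a map $\lambda\co W\times\br\to W$ such that, for all $x\in W$
and $s\in\br$:
\begin{enumerate}
\item $\lambda(x,0)=x$,
\item $\lambda(Tx,s)=T\lambda(x,s)$ and $\lambda(Rx,-s)=R\lambda(x,s)$,
and
\item $|f\lambda(x,s)-f(x)-s|<\epsilon$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:slide}
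If $f$ has an $\epsilon$-slide, then $f$ is a
$D_\infty$-$\epsilon$-fibration, and for each $N\geq1$ the induced map
$W/\langle T^N\rangle\to\br/N\bz$ is a $D_N$-$\epsilon$-fibration.
\end{lemma}

\begin{proof}
Given a lifting problem $(g,F)$ for $f$, put
$\Delta(z,t):=F(z,t)-F(z,0)$. Then $\Delta(Tz,t)=\Delta(z,t)$ and
$\Delta(Rz,t)=-\Delta(z,t)$. Hence
\[
\tilde F(z,t):=\lambda\bigl(g(z),\Delta(z,t)\bigr)
\]
is equivariant, and it is an $\epsilon$-solution.

Since $\lambda$ commutes with $T$, it descends to
$W/\langle T^N\rangle$. Over the circle, take for $\Delta$ the
real-valued lift of $F(z,t)-F(z,0)$ that vanishes on $Z\times\{0\}$. By
uniqueness of lifts it has the same two symmetries, so the same formula
gives an $\epsilon$-solution.
\end{proof}

\subsection{Engulfing}

The dimension hypothesis enters only through the following lemma. It is
the case over $\br$, with no additional control, of the engulfing lemma
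in \cite[\S3]{Chapman}.

\begin{lemma}[Chapman]\label{lem:engulf}
For each $m>4$ there are constants $\delta,c>0$ with the following
property. If $W$ is an $m$-manifold and $p\co W\to\br$ is a proper
$\delta$-fibration, then there is a homeomorphism $g$ of $W$, equal to
the identity outside $p^{-1}[-c,c]$, such that
$W_{\leq1}\subseteq g(W_{<0})$.
\end{lemma}

\begin{remark}
This lemma involves no group action and yields a single compactly
supported homeomorphism. It belongs to the topological engulfing theory
of Newman \cite{Newman}. In \cite{Chapman} it precedes both wrapping up
and the handle lemmas. It is also a formal consequence of background
results quoted in \cite{HK}, so we assume nothing beyond what is assumed
there. Indeed, one can replace $p$ by a nearby MAF
\cite[Thm.~16.9]{HR}, approximately cover the isotopy $t\mapsto t+2s$ of
$\br$ \cite[Thm.~17.4]{HR}, and extend the restriction of the covering
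isotopy to $p^{-1}[-\frac12,\frac12]$ to an isotopy supported near its
track \cite[Cor.~1.2]{EK}.
\end{remark}

\begin{corollary}\label{cor:engulf}
Let $p\co W\to\br$ be a proper bounded fibration on a manifold with
$\dim W>4$. After $p$ is multiplied by a suitable positive constant, the
following holds. For all integers $a<b$ there is a homeomorphism $h$ of
$W$, equal to the identity outside $p^{-1}(a-1,b+1)$, such that
$W_{\leq b}\subseteq h(W_{<a})$.
\end{corollary}

\begin{proof}
Some positive multiple $p'$ of $p$ is a $\delta$-fibration, and then so
is $p'-j$ for each $j\in\bz$. Lemma~\ref{lem:engulf} gives
homeomorphisms $g_j$, equal to the identity where $|p'-j|>c$, with
$\{p'\leq j+1\}\subseteq g_j\{p'<j\}$. Fix an integer $\ell>c$, replace
$p$ by $p'/\ell$, and take
$h:=g_{\ell b-1}\cdots g_{\ell a+1}\,g_{\ell a}$.
\end{proof}

\section{Slides from cocompact actions}\label{sec:slide}

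\emph{In this section, $W$ is a finitely dominated manifold with a
discontinuous, cocompact $D_\infty$-action.}

The result below is a $D_\infty$-equivariant form of
\cite[Prop.~17.14]{HR}. To move a point upward, we apply successive
translates of a domination.

\begin{theorem}\label{thm:slide}
There is a $D_\infty$-map $f\co W\to\br$. Every such map is proper and
has a $B$-slide for some $B>0$.
\end{theorem}

\begin{proof}
First, we construct $f$. Let $K$ be a compact set whose translates cover
$W$, and let $\psi\co W\to[0,\infty)$ be a compactly supported map that
is positive on $K$. Put
\[
f(x):=\sum_{\gamma\in D_\infty}\psi(\gamma^{-1}x)\,\gamma(0)
\Big/\sum_{\gamma\in D_\infty}\psi(\gamma^{-1}x).
\]
The sums are locally finite, and $f$ is equivariant because $D_\infty$
acts affinely on $\br$. From now on, $f$ is any $D_\infty$-map. A
bounded interval meets only finitely many of the sets
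$f(\gamma K)=\gamma f(K)$, so $f$ is proper.

Second, we define one upward step. By finite domination, there is a
homotopy $H\co W\times I\to W$ from $\id_W$ to a map with image in a
compact set. Let $\beta\co\br\to I$ be a map equal to $1$ on
$(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $s\in I$ and $n\in\bz$,
put
\[
k_s(x):=H\bigl(x,s\beta(f(x))\bigr),\qquad k_{n,s}:=T^nk_sT^{-n}.
\]
Then $k_{n,0}=\id_W$, and $k_{n,s}$ fixes each point with $f\geq n$. The
set $k_1\{f\leq0\}$ lies in the union of $H(W\times\{1\})$ and the
compact set $H(f^{-1}[-1,0]\times I)$. So there is $A>0$ such that
\begin{equation}\label{eq:A}
f(y)\leq n \quad\imp\quad |fk_{n,1}(y)-n|\leq A .
\end{equation}
Since $f^{-1}[-A-1,A+1]\times I$ is compact, there is $A'>0$ such that
\begin{equation}\label{eq:A'}
|f(y)-n|\leq A+1\quad\imp\quad |fk_{n,s}(y)-n|\leq A'
\ \text{ for all } s\in I.
\end{equation}

Third, we concatenate the steps. For $x\in W$, define $(x_n)_{n\in\bz}$
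by $x_n=x$ for $n\leq f(x)$ and $x_{n+1}=k_{n,1}(x_n)$ for all $n$.
These rules are consistent, since $k_{n,1}$ fixes $x$ when $n\leq f(x)$.
Define
\[
\mu\co W\times\br\longrightarrow W;\quad
\mu(x,n+s):=k_{n,s}(x_n)\qquad(n\in\bz,\ s\in I).
\]
On each open set $\{f>j\}$ the recursion can be started at $x_j=x$, so
$\mu$ is continuous. By construction,
\[
\mu(x,f(x))=x,\qquad \mu(Tx,t+1)=T\mu(x,t).
\]
We claim that $|f(x_n)-n|\leq A+1$ for all $n\geq\lfloor f(x)\rfloor$.
This is clear for $n=\lfloor f(x)\rfloor$. Suppose it holds for $n$. If
$f(x_n)\leq n$, then it holds for $n+1$ by \eqref{eq:A}. Otherwise
$x_{n+1}=x_n$ and $n<f(x_n)\leq n+A+1$, so again it holds for $n+1$. The
claim and \eqref{eq:A'} give
\[
|f\mu(x,t)-t|\leq A'+1\quad\text{ for all } t\geq f(x).
\]

Finally, we obtain downward motion by reflection:
\[
\lambda(x,s):=
\begin{cases}
\mu(x,f(x)+s) & \text{if } s\geq0,\\
R\mu(Rx,f(Rx)-s) & \text{if } s\leq0.
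\end{cases}
\]
Both formulas give $x$ at $s=0$, and $\lambda(Rx,-s)=R\lambda(x,s)$. The
first formula commutes with $T^{\pm1}$, hence so does the second,
because $RT=T^{-1}R$. Since $fR=-f$, the estimate for $\mu$ shows that
$\lambda$ is an $(A'+2)$-slide.
\end{proof}

\section{Wrapping up by a commutator}\label{sec:wrap}

\emph{In this section, $W$, $R$, and $p$ are as in
Theorem~\ref{thm:wrap}.}

By Lemma~\ref{lem:formal}(1), $p$ is an ordinary bounded fibration.
Multiplying $p$ by a positive constant does not affect the theorem, so
we may assume that the conclusion of Corollary~\ref{cor:engulf} holds.
We begin with a push toward the positive end, which need not have any
symmetry.

\begin{lemma}\label{lem:push}
There is a homeomorphism $u$ of $W$ such that:
\begin{enumerate}
\item $u$ is the identity on $W_{\leq-1}$, and
\item $u(W_{\geq n})\subseteq W_{\geq n+1}$ for every integer $n\geq0$.
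\end{enumerate}
\end{lemma}

\begin{proof}
For each $n\geq0$, Corollary~\ref{cor:engulf} gives a homeomorphism
$h_n$, equal to the identity outside $p^{-1}(n-1,2n+2)$, with
$W_{\leq2n+1}\subseteq h_n(W_{<n})$. If $j>n$, then $h_j$ is the
identity on $W_{\leq n}$. So we may define
\[
u:=h_0h_1h_2\cdots,\quad\text{ meaning that }
u=h_0h_1\cdots h_n \text{ on } W_{\leq n}.
\]
On each of the open sets $W_{<n}$, which exhaust $W$, the map $u$ agrees
with a homeomorphism of $W$. Hence $u$ is an open embedding, and it
satisfies (1). If $j<n$, then $h_j$ is the identity on $W_{\geq2n}$, and
so carries $W_{\leq2n+1}$ onto itself. Therefore
\[
u(W_{<n})\supseteq h_0\cdots h_{n-1}(W_{\leq 2n+1})=W_{\leq2n+1}.
\]
Thus $u$ is onto, and (2) follows by taking complements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wrap}(1)]
First, define $T:=Ru^{-1}Ru$. Since $R^2=\id_W$, we have
\begin{equation}\label{eq:rel}
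RTR=u^{-1}RuR=T^{-1},\qquad RT=u^{-1}Ru .
\end{equation}
So $R$ and $T$ define an action of $D_\infty$ on $W$.

Second, we compare $T$ with $u$. Consider the closed sets
\[
P_n:=T^n(W_{\geq0}),\qquad Q_n:=T^n(W_{\leq0}),\qquad L_n:=P_n\cap Q_n .
\]
They satisfy $P_n\cup Q_n=W$ and $R(P_n)=Q_{-n}$. By
Lemma~\ref{lem:push}, $u$ maps $P_0$ into $W_{\geq1}$, where $Ru^{-1}R$
is the identity. Hence $T=u$ on $P_0$. By induction on $n$, and then by
applying $R$, we obtain
\begin{equation}\label{eq:escape}
P_n\subseteq W_{\geq n},\qquad Q_{-n}\subseteq W_{\leq-n}\qquad(n\geq0).
\end{equation}
In particular $Q_{-1}\subseteq W_{\leq-1}$. Thus
\begin{equation}\label{eq:u}
u=\id \text{ on } Q_{-1},\qquad u=T\text{ on } P_0 .
\end{equation}
Since $Q_{-1}$ contains $W\setminus P_{-1}$, and $P_0$ contains
$W\setminus Q_0$, taking complements gives
\begin{equation}\label{eq:images}
u(P_{-1})=P_{-1},\qquad u(Q_0)=Q_1 .
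\end{equation}

Third, we exhibit a fundamental domain for $T$. Put
\[
E_n:=P_n\cap Q_{n+1}=T^n(E_0).
\]
By \eqref{eq:escape}, $P_1\cap Q_0=\varnothing$, so
$P_{n+1}\cap Q_n=\varnothing$ for all $n$. Hence the $P_n$ decrease, the
$Q_n$ increase, and
\begin{equation}\label{eq:overlap}
E_{n-1}\cap E_n=L_n,\qquad E_j\cap E_n=\varnothing\ \text{ if } |j-n|>1.
\end{equation}
By \eqref{eq:escape}, the family $\{E_n\}$ is locally finite, and for
each $x\in W$ there is a largest $n$ with $x\in P_n$. Then $x\in E_n$,
so the family covers $W$. Moreover, $E_0=W_{\geq0}\cap u(W_{\leq0})$ by
\eqref{eq:images}. As $u$ is the identity on $W_{\leq-1}$, the closed
set $E_0$ lies in $u(p^{-1}[-1,0])$ and is therefore compact.

Finally, we verify the properties of the action. It is cocompact, since
the translates of $E_0$ cover $W$. Each compact set lies in finitely
many of the $E_n$, so $\langle T\rangle$ acts discontinuously by
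\eqref{eq:overlap}. This subgroup has index two, so $D_\infty$ acts
discontinuously as well. In particular, stabilizers are finite, and no
nontrivial power of $T$ has a fixed point. Every element outside
$\langle T\rangle$ is conjugate to $R$ or to $RT=u^{-1}Ru$, and neither
of these has a fixed point. So the action is free.
\end{proof}

To construct $\Phi$, we use $u$ on one fundamental domain and copy it to
the others.

\begin{proof}[Proof of Theorem~\ref{thm:wrap}(2)]
By \eqref{eq:images}, we have
$u(E_{-1})=P_{-1}\cap Q_1=E_{-1}\cup E_0$. Hence the homeomorphism
\[
\Phi_n:=T^{2n+1}uT^{-n-1}
\]
carries $E_n$ onto $E_{2n}\cup E_{2n+1}$. By \eqref{eq:u}, $u$ is the
identity on $L_{-1}$ and equals $T$ on $L_0$. So $\Phi_{n-1}$ and
$\Phi_n$ both equal $T^n$ on $L_n$, and their inverses agree on
$L_{2n}$. By \eqref{eq:overlap}, the $L_n$ are the only overlaps in the
locally finite closed cover $\{E_n\}$, and the $L_{2n}$ are the only
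overlaps in the cover $\{E_{2n}\cup E_{2n+1}\}$. Therefore the maps
$\Phi_n|E_n$ paste to a map $\Phi\co W\to W$, and their inverses paste
to a continuous inverse of $\Phi$.

Since $T(E_n)=E_{n+1}$ and $\Phi_{n+1}T=T^2\Phi_n$, we have
$\Phi T=T^2\Phi$. Next, $R(E_n)=E_{-n-1}$, and $uRT=Ru$ by
\eqref{eq:rel}. Hence
\[
\Phi_{-n-1}R=T^{-2n-1}uT^nR=T^{-2n-1}(uRT)\,T^{-n-1}
=T^{-2n-1}Ru\,T^{-n-1}=R\Phi_n .
\]
So $\Phi R=R\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wrap}(3)]
Let $f\co W\to\br$ be a $D_\infty$-map. Then $f(E_n)=f(E_0)+n$, so $f$
is proper. By \eqref{eq:escape}, $f$ and $p$ have the same sign outside
a compact set. There $|(1-s)p+sf|\geq\min\{|p|,|f|\}$ for all $s\in I$,
so the linear $C_2$-homotopy from $p$ to $f$ is proper.
\end{proof}

\section{Equivariant sucking by doubling}\label{sec:suck}

\emph{In this section, $W$ and $\Phi$ are as in Theorem~\ref{thm:suck}.}

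In view of Lemma~\ref{lem:slide}, the following statement implies
Theorem~\ref{thm:suck}.

\begin{theorem}\label{thm:limit}
Let $f\co W\to\br$ be a $D_\infty$-map; one exists by
Theorem~\ref{thm:slide}. The maps $f_n:=2^{-n}f\Phi^n$ converge
uniformly to a proper $D_\infty$-map $q$, and $q$ has an
$\epsilon$-slide for every $\epsilon>0$.
\end{theorem}

\begin{proof}
First, we prove convergence. We have
\begin{equation}\label{eq:iterate}
\Phi^nR=R\Phi^n,\qquad \Phi^nT=T^{2^n}\Phi^n ,
\end{equation}
so each $f_n$ is a $D_\infty$-map. Then $|f_1-f|$ is
$D_\infty$-invariant, and by cocompactness it is bounded by some
constant $\kappa$. Since $f_{n+1}-f_n=2^{-n}(f_1-f)\Phi^n$, the $f_n$
converge uniformly to a $D_\infty$-map $q$ with
$|q-f_n|\leq2^{1-n}\kappa$. By Theorem~\ref{thm:slide}, $q$ is proper.

Second, we rescale a slide. Theorem~\ref{thm:slide} gives a $B$-slide
$\lambda$ for $f$. Put
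\[
\lambda_n(x,s):=\Phi^{-n}\lambda(\Phi^nx,\,2^ns).
\]
Then $\lambda_n(x,0)=x$, and by \eqref{eq:iterate} the map $\lambda_n$
inherits both symmetries of $\lambda$. Writing $y:=\Phi^nx$, we find
\[
|f_n\lambda_n(x,s)-f_n(x)-s|
=2^{-n}\,|f\lambda(y,2^ns)-f(y)-2^ns|<2^{-n}B .
\]
Replacing $f_n$ by $q$ changes the left side by at most
$2\cdot2^{1-n}\kappa$. So $\lambda_n$ is a $2^{-n}(B+4\kappa)$-slide for
$q$, and $n$ may be taken as large as we please.
\end{proof}

\begin{example}
We close by following the construction in the simplest case. Let
$W=S^k\times\br$, let $R(x,t)=(-x,-t)$, and let $p$ be the projection to
$\br$. A homeomorphism as in Lemma~\ref{lem:push} is
\[
u(x,t)=
\begin{cases}
(x,t) & \text{if } t\leq-1,\\
(x,2t+1) & \text{if } -1\leq t\leq0,\\
(x,t+1) & \text{if } t\geq0.
\end{cases}
\]
The commutator $Ru^{-1}Ru$ is then exactly the translation
$T(x,t)=(x,t+1)$. Moreover $E_n=S^k\times[n,n+1]$ and
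$\Phi(x,t)=(x,2t)$. Every $D_\infty$-map $f$ differs from $p$ by a
bounded function, so the limit $q$ of $2^{-n}f\Phi^n$ is $p$ itself.
\end{example}

\end{document}
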